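\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\by}[1]{\xrightarrow{\,#1\,}}
\newcommand{\eff}{\mathit{eff}}
\newcommand{\nm}[1]{\mathit{#1}}

\begin{document}

\pagestyle{headings}

\title{A Tight Shortest Sequence Theorem\\ for Free-Choice Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a live and $b$-bounded free-choice Petri net with $n$ transitions, shortest occurrence sequences are known to have length $O(bn^3)$, while the worst known examples need $bn(n-1)/2$ steps. We close this gap: the exact bound is $bn(n-1)/2$, and $n$ can even be replaced by the number of clusters. The proof shortens a given sequence by three reduction rules, in polynomial time.
\end{abstract}

\section{Introduction}

A concurrent system can have exponentially many states, and the shortest way from one state to another may be exponentially long. A polynomial bound on this length guarantees short counterexamples and short recovery sequences, and tells a bounded search when it can stop.

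For free-choice Petri nets such a bound is given by the {\em Shortest Sequence Theorem} of Desel and Esparza \cite{DE95paths,DE95book}. Consider a live and $b$-bounded free-choice system with $n$ transitions. If one reachable marking can be reached from another, then it can be reached in at most
\[ b\cdot\frac{n(n+1)(n+2)}{6} \]
steps. This is the reason why reachability in live and safe free-choice systems is in NP \cite{Esparza98}. Recently, Schwanen, Pakusa and van der Aalst have shown that the same bound holds if the short sequence may only use the transitions of a given long one, with their multiplicities \cite[Theorem 8.2]{SPA26}. They deduce that optimal alignments, the standard tool for comparing event logs with process models, can be chosen of polynomial length.

The best lower bound is $bn(n-1)/2$. It comes from marked graphs, which have no choices at all \cite{DE95paths,DE95book}. Does the combination of choice and concurrency really cost a further factor of $n$? To our knowledge, neither bound has been improved since the theorem appeared more than thirty years ago.

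We show that the answer is no. Our method has parallels in the work of Esparza and Desel on {\em negotiations} \cite{ED13}. They take a synchronized choice, called an {\em atom}, as the unit of behavior. They simplify a system by rules that preserve its overall effect, its {\em summary}, and then study the systems to which no rule applies. Our rules act on runs rather than systems. A cluster of a free-choice net is an atom, and its transitions are the outcomes. We cut a run into {\em rounds}, in which each atom occurs at most once, whatever its outcome. When no rule applies, every round must leave behind a token that is never consumed. So the target marking limits the number of rounds.

Our main result concerns free-choice nets that are {\em well-formed}, i.e., have some live and bounded marking. If such a net has $k$ clusters and a sequence $\sigma$ leads from $M$ to $M'$, then so does a sequence of length at most
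\[ \Delta\cdot\frac{k(k-1)}{2}, \qquad\text{where } \Delta=\max_s\,\bigl(M'(s)-M(s)\bigr), \]
which contains no transition more often than $\sigma$. Since $k\le n$, and $\Delta\le b$ in a $b$-bounded system, this matches the lower bound exactly. The marking $M$ need not be live, and the bound is independent of the number of outcomes of the clusters.

For safe systems we prove more: the short sequence can be obtained from $\sigma$ by deletions alone, and any $\ell$ prescribed occurrences can be kept at a price of $k\ell$ steps. As a consequence, a word $w$ has an optimal alignment with a sound free-choice workflow net consisting of fewer than $k(|w|+1)$ moves. The cubic theorem gives $O(n^3(|w|+1))$.

Section~\ref{sec:nets} fixes notation and recalls the classical facts we use. Section~\ref{sec:problem} states the problem and gives lower bounds. The rules are presented in Section~\ref{sec:rules}, and the main result is proved in Section~\ref{sec:irred}. Section~\ref{sec:safe} deals with safe systems. Open questions and related work are discussed in Section~\ref{sec:conc}.

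\section{Free-Choice Nets: Syntax and Semantics}
\label{sec:nets}

A {\em net} $N=(S,T,F)$ has finite, nonempty and disjoint sets $S$ of places and $T$ of transitions, and arcs $F\subseteq (S\times T)\cup(T\times S)$. As in \cite{DE95book}, nets are assumed to be connected. We write $\pre{x}$ and $\post{x}$ for the inputs and outputs of a node, or set of nodes, $x$.

A {\em marking} is a mapping $M\colon S\to\mathbb{N}$. We put $M(P)=\sum_{s\in P}M(s)$ for $P\subseteq S$, and $|M|=M(S)$. The {\em effect} $\eff(t)\in\mathbb{Z}^S$ of a transition $t$ is the characteristic vector of $\post{t}$ minus that of $\pre{t}$. The effect of a set or sequence of transitions is the sum of the effects of its members. A set of transitions is {\em neutral} if it is nonempty and has effect $0$.

A marking $M$ {\em enables} $t$ if it marks all of $\pre{t}$, and then the occurrence of $t$ leads to $M+\eff(t)$. We write $M\by{\sigma}M'$ if the transitions of $\sigma$ can occur in turn from $M$ and lead to $M'$. We write $\tau\sqsubseteq\sigma$ if no transition occurs more often in $\tau$ than in $\sigma$.

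A {\em system} $(N,M_0)$ is {\em live} if from every reachable marking every transition can eventually be enabled. It is {\em $b$-bounded} if no reachable marking has more than $b$ tokens on a place, {\em bounded} if this holds for some $b$, and {\em safe} if it holds for $b=1$. The net $N$ is {\em well-formed} if $(N,M_0)$ is live and bounded for some $M_0$.

\subsection{Clusters as atoms}

\begin{definition}
A net is {\em free-choice} if for all transitions $t,u$ the sets $\pre{t}$ and $\pre{u}$ are equal or disjoint. A {\em cluster} is a maximal set of transitions with the same input places. The cluster of $t$ is denoted by $[t]$.
\end{definition}

These nets are also called extended free-choice. A marking enables all transitions of a cluster $c$ or none, so we may say that it enables $c$. We say that $c$ {\em occurs} when one of its transitions does. Intuitively, the places of $\pre{c}$ are the parties of an atom, and the transitions of $c$ are the outcomes on which they can agree. Only an occurrence of $c$ can take a token from $\pre{c}$.

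A {\em workflow net} has a place $\nm{in}$ without inputs and a place $\nm{out}$ without outputs, and every node lies on a path from the first to the second. Its initial and final markings consist of one token on $\nm{in}$ and on $\nm{out}$, respectively. Its {\em closure} has an additional transition leading from $\nm{out}$ to $\nm{in}$. A workflow net is {\em sound} if its closure, with the initial marking, is live and bounded \cite{Aalst98}. The closure of a sound free-choice workflow net is free-choice and safe \cite{Aalst00}. By the clusters of a workflow net we mean those of its closure.

\subsection{Siphons}

A {\em siphon} is a nonempty set $Q$ of places such that $\pre{Q}\subseteq\post{Q}$. The proof of our main result relies on three classical facts, see \cite{Hack72} and \cite[Theorem~2.25 and Chapter~5]{DE95book}.

\begin{proposition}
\label{prop:known}
Let $N$ be a well-formed free-choice net.
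\begin{itemize}
\item[(a)] $N$ is strongly connected.
\item[(b)] Every minimal siphon $Q$ generates an S-component. In particular, every transition $t$ satisfies $|\post{t}\cap Q|=|\pre{t}\cap Q|\le 1$.
\item[(c)] $N$ has a positive S-invariant, i.e., a vector $I$ with positive entries such that $I\cdot\eff(t)=0$ for every transition $t$.
\end{itemize}
\end{proposition}

By (a), the sets $\pre{c}$ are nonempty and partition $S$. By (b), the number of tokens on a minimal siphon never changes. We need two consequences, both obtained by standard arguments (compare \cite{DE95book,JBDO26}).

\begin{lemma}
\label{lem:entry}
Let $K$ be a nonempty set of clusters of a well-formed free-choice net. There is a set $E_K$, consisting of exactly one input place of each cluster outside $K$, that includes no siphon.
\end{lemma}
\begin{proof}
Draw an edge from a cluster $c$ to a cluster $d$ if $\post{c}\cap\pre{d}\neq\emptyset$. This graph is strongly connected. So for each $d\notin K$ we can choose a place $s_d\in\pre{d}$ with an input transition $t_d$ such that the distance from $K$ to $[t_d]$ is smaller than the distance from $K$ to $d$. Let $E_K=\{s_d\mid d\notin K\}$.

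Given a nonempty $Q\subseteq E_K$, take $s_d\in Q$ such that $d$ has least distance from $K$. Then $t_d\in\pre{Q}\setminus\post{Q}$, and so $Q$ is not a siphon. \qed
\end{proof}

\begin{lemma}
\label{lem:one}
Let $P$ be a nonempty set of places of a well-formed free-choice net, containing at most one input place of each cluster. Draw an edge from $p\in P$ to $p'\in P$ if $\post{p}\cap\pre{p'}\neq\emptyset$. If this graph is strongly connected, then every transition has at most one output place in $P$.
\end{lemma}
\begin{proof}
Let $K$ be the set of clusters with an input place in $P$, and let $B=P\cup E_K$. Every transition has exactly one input place in $B$. So $B$ is a siphon, and includes a minimal siphon $Q$. By Lemma~\ref{lem:entry}, $Q$ meets $P$.

Let $p\in P$, $p'\in P\cap Q$ and $t\in\post{p}\cap\pre{p'}$. Then $t$ has an input place in $Q$, which can only be $p$. By strong connectedness we get $P\subseteq Q$, and Proposition~\ref{prop:known}(b) applies. \qed
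\end{proof}

\section{The Shortest Sequence Problem}
\label{sec:problem}

\begin{definition}
If $M'$ is reachable from $M$, the {\em distance} from $M$ to $M'$ is the least length of a sequence $\sigma$ such that $M\by{\sigma}M'$. The {\em diameter} of a bounded system is the largest distance from a reachable marking $M$ to a marking reachable from $M$.
\end{definition}

The problem is to determine the largest diameter of a live and $b$-bounded free-choice system of a given size. We begin with lower bounds. The first one is due to Desel and Esparza \cite{DE95paths,DE95book}; we include the short proof.

\begin{theorem}
\label{thm:lower}
For all $b\ge1$ and $k\ge2$ there is a live and $b$-bounded free-choice system with $k$ transitions, $k$ clusters, and diameter at least $bk(k-1)/2$.
\end{theorem}
\begin{proof}
Take transitions $t_1,\ldots,t_k$ and, for $1\le j<k$, a place $p_j$ leading from $t_j$ to $t_{j+1}$ and a place $q_j$ leading back. The initial marking $M$ consists of $b$ tokens on each $q_j$. This is a marked graph whose circuits are all marked, and so it is live. Each pair $\{p_j,q_j\}$ always holds $b$ tokens. Let $M'$ consist of $b$ tokens on each $p_j$.

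If $q_1,\ldots,q_j$ are marked, then $t_1\ldots t_j$ can occur, and moves one token from $q_j$ to $p_j$. Doing this $b$ times for each of $j=k-1,\ldots,1$ leads from $M$ to $M'$. Every sequence from $M$ to $M'$ contains $t_j$ exactly $b$ times more often than $t_{j+1}$, and so at least $b(k-j)$ times. \qed
\end{proof}

Sound workflow nets start with a single token, and one might hope that their diameter is linear. Nested loops show that it is not.

\begin{theorem}
\label{thm:lowerwf}
For all $g,h\ge1$ there is a sound free-choice workflow net with $h+3g+1$ transitions and $h+2g+2$ clusters in which some marking with $g+1$ tokens has distance at least $gh$ from the initial marking.
\end{theorem}
\begin{proof}
The places are $\nm{in}$, $x_0,\ldots,x_h$, and $y_j,p_j,q_j$ for $1\le j\le g$. We put $y_0=x_h$ and $\nm{out}=y_g$. The transitions, with their inputs and outputs, are
\[
\begin{array}{lrcl}
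\nm{start}: & \{\nm{in}\} &\to& \{x_0,p_1,\ldots,p_g\}\\
\nm{step}_i: & \{x_{i-1}\} &\to& \{x_i\}\\
\nm{exit}_j: & \{y_{j-1},p_j\} &\to& \{y_j\}\\
\nm{redo}_j: & \quad\{y_{j-1},p_j\} &\to& \{x_0,p_1,\ldots,p_{j-1},q_j\}\\
\nm{fix}_j: & \{q_j\} &\to& \{p_j\}
\end{array}
\]
for $1\le i\le h$ and $1\le j\le g$. Give level $0$ to every $x_i$, and level $j$ to $y_j$. By induction, every marking reached after $\nm{start}$ consists of one token on a place of some level $m$, and one token on $\{p_j,q_j\}$ for each $j>m$. From such a marking the $\nm{step}$, $\nm{fix}$ and $\nm{exit}$ transitions lead to the final marking. Every transition can occur, and so the net is sound.

Let $M'$ consist of one token on each of $x_0,q_1,\ldots,q_g$. It is reached by $\nm{start}$, followed by $\nm{step}_1\ldots\nm{step}_h\,\nm{exit}_1\ldots\nm{exit}_{j-1}\,\nm{redo}_j$ for $j=g,\ldots,1$. Every sequence from the initial marking to $M'$ contains all the $\nm{redo}_j$, and so puts at least $g+1$ tokens on $x_0$. Only one of them stays, and $x_1,\ldots,x_h$ end up empty. So every $\nm{step}_i$ occurs at least $g$ times. \qed
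\end{proof}

\section{Reduction Rules}
\label{sec:rules}

In this section and the next we fix a well-formed free-choice net with $k$ clusters.

A {\em run} is a triple $(M,\sigma,M')$ such that $M\by{\sigma}M'$, where $M$ is an arbitrary marking. Its {\em summary} is $M'-M$. Following \cite{ED13}, we give each rule a guard and an action. A rule is {\em correct} if, whenever it is applied to a run $(M,\sigma,M')$, the result is a run with the same summary whose sequence $\tau$ satisfies $\tau\sqsubseteq\sigma$.

Some occurrences of transitions in $\sigma$ may be declared {\em protected}. The rules may move them, but do not delete them. Protection is only needed in Section~\ref{sec:safe}.

\begin{definition}
The {\em rounds} of $\sigma$ are the nonempty factors of the decomposition $\sigma=\rho_1\ldots\rho_m$ in which each $\rho_i$ is the longest prefix of $\rho_i\ldots\rho_m$ where no cluster occurs twice. We denote by $M_i$ the marking reached from $M$ by $\rho_1\ldots\rho_i$.
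\end{definition}

A round has length at most $k$. The rounds are recomputed after each application of a rule.

\medskip
\noindent{\bf\em Advance rule.} An enabled atom stays enabled until it occurs, and so its next occurrence can be pulled forward. This observation underlies the shortcut rule of \cite{ED13}, which attaches the atom to the outcome that enables it. We attach it to the round that enables it.

\begin{definition}{Advance rule}

\noindent{\bf Guard}: $\sigma=\rho_1\ldots\rho_i\,\alpha\,t\,\beta$ for some $i\ge1$, the cluster $[t]$ does not occur in $\rho_i\,\alpha$, and $M_i$ enables $t$.

\noindent{\bf Action}: $\sigma\leftarrow\rho_1\ldots\rho_i\,t\,\alpha\,\beta$.
\end{definition}

The rule is correct, because $t$ and $\alpha$ take tokens from disjoint sets of places.

\medskip
\noindent{\bf\em Loop rule.} This rule deletes a part of a round that has no effect. The part need not be contiguous.

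\begin{definition}{Loop rule}

\noindent{\bf Guard}: All transitions of a neutral set $U$ occur in a round $\rho_i$, and none of these occurrences is protected.

\noindent{\bf Action}: Delete the transitions of $U$ from $\rho_i$.
\end{definition}

For an example, take the net of Theorem~\ref{thm:lowerwf} with $g=h=1$, and omit the indices. The sequence $(\nm{start}\;\nm{step}\;\nm{redo})(\nm{step}\;\nm{fix}\;\nm{exit})$ has two rounds. The advance rule turns it into $(\nm{start}\;\nm{step}\;\nm{redo}\;\nm{fix})(\nm{step}\;\nm{exit})$. Now the loop rule applies with $U=\{\nm{step},\nm{redo},\nm{fix}\}$, and leaves $\nm{start}\;\nm{step}\;\nm{exit}$.

\begin{theorem}
The loop rule is correct.
\end{theorem}
\begin{proof}
Let $t\notin U$ be a transition of $\rho_i$. Since $[t]$ occurs only once in $\rho_i$, no transition of $U$ takes a token from $\pre{t}$. Since $U$ is neutral, no transition of $U$ puts a token there either. So after the deletion $t$ finds the same numbers of tokens on $\pre{t}$ as before, and can still occur. The shortened round has the same effect as $\rho_i$, and therefore leads to $M_i$. \qed
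\end{proof}

\noindent{\bf\em Useless token rule.} Tokens that are present both at the beginning and at the end of a run may well be used in between. The third rule says that we can do without them, provided that no place marked at the end becomes empty.

\begin{definition}{Useless token rule}

\noindent{\bf Guard}: The marking $X$ given by $X(s)=\max\{0,\,\min\{M(s),M'(s)-1\}\}$ is not zero.

\noindent{\bf Action}: Replace $M$ by $L=M-X$ and $M'$ by $L'=M'-X$. Replace $\sigma$ by a sequence constructed from $L$ as follows. As long as some enabled cluster has an occurrence in $\sigma$ that has not been used yet, execute the earliest unused occurrence of that cluster.
\end{definition}

\begin{theorem}
\label{thm:token}
The useless token rule is correct.
\end{theorem}
\begin{proof}
Observe that $L$ and $L'$ are markings, that $L'-L=\eff(\sigma)$, and that $L'$ marks the same places as $M'$. It suffices to show that the construction uses all occurrences of $\sigma$.

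Assume that it stops at a marking $L''$, and that the set $D$ of clusters with unused occurrences is nonempty. Then $L'-L''$ is the total effect of the unused occurrences. No $d\in D$ is enabled at $L''$, so we can choose $e_d\in\pre{d}$ with $L''(e_d)=0$. For $c,d\in D$, draw an edge from $e_c$ to $e_d$ if some unused occurrence of $c$ puts a token on $e_d$. Let $P$ be a strongly connected component of this graph that no edge enters from outside, and let $K=\{d\in D\mid e_d\in P\}$.

Unused occurrences of clusters outside $K$ have neither inputs nor outputs in $P$. An unused occurrence of a cluster of $K$ takes exactly one token from $P$ and, by Lemma~\ref{lem:one}, puts at most one token on $P$. But $L''(P)=0$ and $L'(P)\ge0$. So each of these occurrences puts exactly one token on $P$, and $L'(P)=0$.

Now consider the last occurrence in $\sigma$ of any cluster of $K$. It is unused, because its cluster has unused occurrences and these come after the used ones. So it puts a token on $P$, and no later occurrence in $\sigma$ takes a token from $P$. Hence $M'(P)>0$. This implies $L'(P)>0$, a contradiction. \qed
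\end{proof}

\section{Irreducible Runs and Complexity}
\label{sec:irred}

A run is {\em irreducible} if it satisfies neither the guard of the advance rule nor that of the loop rule. We show in three steps that irreducible runs are short. The first step is a criterion for the existence of a neutral set. The second uses it to show that every round without protected occurrences leaves a token behind. The third counts these tokens. We then bound the number of rule applications and derive the main result.

\begin{lemma}
\label{lem:neutral}
Let $W$ be a set containing at most one transition of each cluster, and let $R$ be a set of places such that
\begin{itemize}
\item[(1)] $R$ contains an input place of every cluster disjoint from $W$,
\item[(2)] $\post{W}\cap R=\emptyset$, and
\item[(3)] $R$ includes no siphon.
\end{itemize}
Then $W$ has a neutral subset.
\end{lemma}
\begin{proof}
Let $L$ consist of one token on each place outside $R$. By (3), $L$ marks every minimal siphon. By Proposition~\ref{prop:known}(b), so does every marking reachable from $L$. Each of these markings enables some cluster, since otherwise its empty places would form a siphon.

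By (2), $R$ stays empty as long as only transitions of $W$ occur. By (1), every cluster that is enabled during this time contains a transition of $W$. So $L$ enables an infinite sequence of transitions of $W$.

Let $U$ be the set of transitions that occur infinitely often in this sequence. Then $U\neq\emptyset$ and $\pre{U}\subseteq\post{U}$. Since every place has at most one output transition in $U$, we get $\eff(U)\ge0$. Proposition~\ref{prop:known}(c) now yields $\eff(U)=0$. \qed
\end{proof}

Consider a run with rounds $\rho_1,\ldots,\rho_m$, where $m\ge1$. Let $Z_i$ be the set of clusters that do not occur in $\rho_i\ldots\rho_m$; these clusters have finished their work before round $i$. Fix a cluster $c_*$ that occurs in $\rho_m$, let $E=E_{\{c_*\}}$ be given by Lemma~\ref{lem:entry}, and let $P_i$ be the set of places of $E$ that are inputs of clusters of $Z_i$. Since $c_*\notin Z_i$, we have
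\[ P_1\subseteq P_2\subseteq\cdots\subseteq P_m \qquad\text{and}\qquad |P_i|=|Z_i|\le k-1. \]
It is important that the same set $E$ serves for all rounds. We call a round {\em free} if it contains no protected occurrence.

\begin{lemma}
\label{lem:deposit}
In an irreducible run, every free round $\rho_i$ puts a token on $P_i$.
\end{lemma}
\begin{proof}
Let $W$ be the set of transitions of $\rho_i$, and assume $\post{W}\cap P_i=\emptyset$. Let $\gamma=\rho_{i+1}\ldots\rho_m$, and let $D$ be the set of clusters that occur in $\gamma$ but not in $\rho_i$. No $d\in D$ is enabled at $M_i$, because otherwise the advance rule would apply to the first occurrence of $d$ in $\gamma$. Choose $e_d\in\pre{d}$ with $M_i(e_d)=0$, and let
\[ R=P_i\cup\{e_d\mid d\in D\}. \]
We check the three conditions of Lemma~\ref{lem:neutral}.

\smallskip
\noindent(1) The clusters disjoint from $W$ are those of $Z_i\cup D$, and each of them has an input place in $R$.

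\smallskip
\noindent(2) Let $d\in D$. The round $\rho_i$ takes no token from $e_d$, and $e_d$ is empty after it. So $e_d\notin\post{W}$. Together with our assumption this gives $\post{W}\cap R=\emptyset$.

\smallskip
\noindent(3) Assume that $Q\subseteq R$ is a siphon. Since $P_i\subseteq E$ includes no siphon, $Q$ contains some $e_d$. Among the clusters $d\in D$ with $e_d\in Q$, take the one that occurs first in $\gamma$. Since $M_i(e_d)=0$, some transition $t\in\pre{e_d}$ occurs in $\gamma$ strictly before the first occurrence of $d$. As $Q$ is a siphon, $t$ has an input place in $Q$. This place is not in $P_i$, because $[t]$ occurs in $\gamma$. So $[t]\in D$ and $e_{[t]}\in Q$, against the choice of $d$.

\smallskip
Hence $W$ has a neutral subset. Since $\rho_i$ is free, the loop rule applies, and the run is not irreducible. \qed
\end{proof}

\begin{theorem}
\label{thm:irred}
Let $(M,\sigma,M')$ be an irreducible run with $\ell$ protected occurrences, and let $b\ge1$ be an integer such that $M'(s)\le b$ for every place $s$. Then
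\[ |\sigma|\;\le\; k\ell+\min\Bigl\{\,b\cdot\frac{k(k-1)}{2},\;(k-1)\,|M'|\,\Bigr\}. \]
\end{theorem}
\begin{proof}
At most $\ell$ rounds are not free, and their total length is at most $k\ell$. Let $i_1<\cdots<i_f$ be the indices of the free rounds.

From round $i$ on, no token is taken from $P_i$. So, by Lemma~\ref{lem:deposit}, each of the first $j$ free rounds puts a token on $P_{i_j}$ that stays there until the end of the run. Therefore
\[ j\;\le\; M'(P_{i_j})\;\le\; b\,|Z_{i_j}| \qquad\text{for } 1\le j\le f. \]
In particular, $f\le|M'|$ and $f\le b(k-1)$. No cluster of $Z_{i_j}$ occurs in $\rho_{i_j}$, and so $|\rho_{i_j}|\le k-\lceil j/b\rceil\le k-1$. Thus the total length of the free rounds is at most $(k-1)|M'|$, and also at most
\[ \sum_{j=1}^{b(k-1)}\bigl(k-\lceil j/b\rceil\bigr)\;=\;b\cdot\frac{k(k-1)}{2}. \]
\qed
\end{proof}

\begin{lemma}
\label{lem:term}
Every run $(M,\sigma,M')$ can be made irreducible by $O(|\sigma|^2)$ applications of the advance and loop rules.
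\end{lemma}
\begin{proof}
The loop rule shortens the sequence, and so it is applied at most $|\sigma|$ times. Always apply the advance rule with the least possible index $i$. This leaves $\rho_1,\ldots,\rho_{i-1}$ unchanged and makes $\rho_i$ longer. Whether the rule applies with an index $j<i$ depends only on $M$, on $\rho_1,\ldots,\rho_j$, and on the set of clusters occurring after $\rho_j$. So in consecutive applications of the advance rule the index never decreases, and the position to which $t$ is moved strictly increases. Hence there are at most $|\sigma|$ consecutive applications. \qed
\end{proof}

\begin{theorem}
\label{thm:main}
Let $N$ be a well-formed free-choice net with $k$ clusters, let $M\by{\sigma}M'$, and let $\Delta=\max_s\,(M'(s)-M(s))$. There is a sequence $\tau\sqsubseteq\sigma$ such that
\[ M\by{\tau}M' \qquad\text{and}\qquad |\tau|\le\Delta\cdot\frac{k(k-1)}{2}. \]
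It can be computed from $N$, $M$ and $\sigma$ in polynomial time.
\end{theorem}
\begin{proof}
If $M=M'$, take the empty sequence. Otherwise $\Delta\ge1$ by Proposition~\ref{prop:known}(c). Protect no occurrence. Apply the useless token rule once, if its guard holds, and call the resulting run $(L,\sigma',L')$. For every place $s$ we have $L'(s)=0$ or $L'(s)=\max\{M'(s)-M(s),1\}$, and so $L'(s)\le\Delta$.

By Lemma~\ref{lem:term}, this run reduces to an irreducible run $(L,\tau,L')$. We have $\tau\sqsubseteq\sigma$ because the rules are correct, and Theorem~\ref{thm:irred} with $b=\Delta$ gives the bound on $|\tau|$. Since $M\ge L$ and $M'-M=L'-L$, we also have $M\by{\tau}M'$.

For the running time, only the guard of the loop rule needs comment. Let $W$ be the set of transitions of a round. As at the end of the proof of Lemma~\ref{lem:neutral}, a nonempty $U\subseteq W$ is neutral if $\pre{U}\subseteq\post{U}$, and the converse is clear. To find the largest such set, start with $U=W$ and repeatedly discard any transition with an input place outside $\post{U}$. \qed
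\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:main} together solve the problem of Section~\ref{sec:problem}.

\begin{corollary}
\label{cor:exact}
For all $b,n\ge1$, the largest diameter of a live and $b$-bounded free-choice system with $n$ transitions is exactly $bn(n-1)/2$. The same holds with $n$ clusters in place of $n$ transitions.
\end{corollary}

\section{Safe Systems}
\label{sec:safe}

The advance rule changes the order of a sequence. In a safe system the original order can be restored once the reduction is over. Subsequences below need not be contiguous.

\begin{theorem}
\label{thm:safe}
Let $M$ be a reachable marking of a live and safe free-choice system with $k$ clusters. Let $M\by{\sigma}M'$, and let $\ell$ occurrences of $\sigma$ be protected. Then $\sigma$ has a subsequence $\tau$, containing all protected occurrences, such that $M\by{\tau}M'$ and
\[ |\tau|\;\le\; k\ell+(k-1)\cdot\min\{\,k/2,\;|M'|\,\}. \]
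\end{theorem}
\begin{proof}
Number the occurrences by their positions in $\sigma$, and make the run irreducible by Lemma~\ref{lem:term}. The resulting sequence $\tau'$ leads from $M$ to $M'$, contains all protected occurrences, and satisfies the bound by Theorem~\ref{thm:irred}. It remains to sort it. Call two transitions $t,u$ {\em independent} if $\pre{t}\cup\post{t}$ and $\pre{u}\cup\post{u}$ are disjoint.

\smallskip
\noindent{\em Claim.} In every application of the advance rule, $t$ is independent of every transition $u$ of $\alpha$.

\noindent{\em Proof:} Let $L_1\by{u}L_2$ be a step of the execution of $\alpha$ from $M_i$. Both markings are reachable and enable $t$. The transition $u$ takes no token from $\pre{t}$, and so, by safeness, it puts none there. A place of $\post{t}\setminus\pre{t}$ is empty at $L_1$ and at $L_2$, since otherwise $t$ could put a second token on it. So such a place belongs neither to $\pre{u}$ nor to $\post{u}$.

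\smallskip
By the claim, any two occurrences that appear in $\tau'$ in the wrong order are independent. Sort $\tau'$ by repeatedly exchanging adjacent occurrences that are in the wrong order. This creates no new pair in the wrong order. Exchanging adjacent independent transitions transforms a sequence leading from $M$ to $M'$ into another one, and so the sorted sequence is the required $\tau$. \qed
\end{proof}

With $\ell=0$ we obtain a bound that is linear in the size of the net when the target marking has a bounded number of tokens.

\begin{corollary}
\label{cor:wf}
Let $M$ be a reachable marking of a sound free-choice workflow net with $k$ clusters, and let $M'$ be reachable from $M$. The distance from $M$ to $M'$ is at most $(k-1)\cdot\min\{k/2,|M'|\}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:safe} to the closure. If $\sigma$ does not contain the additional transition, then neither does $\tau$. \qed
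\end{proof}

This is optimal up to a constant factor: for $h\ge g$, the distance in Theorem~\ref{thm:lowerwf} is at least $k|M'|/10$.

We turn to alignments \cite{SPA26}. Let each transition of a system $(N,M_0)$ be silent or labeled by a letter, and fix a reachable final marking $M_f$. A {\em move} is a letter alone, a transition alone, or a {\em synchronous} pair of a letter and a transition with that label. Every move has a nonnegative cost. An {\em alignment} of a word $w$ is a sequence of moves whose letters spell $w$ and whose transitions lead from $M_0$ to $M_f$. It is {\em optimal} if its total cost is minimal.

\begin{corollary}
\label{cor:align}
For a live and safe free-choice system with $k$ clusters, every word $w$ has an optimal alignment with at most $k|w|+k(k-1)/2$ moves. For a sound free-choice workflow net with $k$ clusters, $k|w|+k-1$ moves suffice.
\end{corollary}
\begin{proof}
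Take any alignment, and protect the transitions of its $\ell\le|w|$ synchronous moves. Apply Theorem~\ref{thm:safe} to its sequence of transitions; for a workflow net, use the closure and $|M_f|=1$. Delete the moves whose transitions are not kept. The result is an alignment of $w$ of no greater cost. It has $|\tau|+|w|-\ell$ moves, and $k\ell+|w|-\ell\le k|w|$. \qed
\end{proof}

The term $k|w|$ cannot be lowered. Take a circuit with $k$ transitions and one token, with $M_f=M_0$. Label one transition by $a$, let the others be silent, and charge only for letters alone. Every optimal alignment of $a^\ell$ then has at least $k\ell$ moves.

\section{Conclusions}
\label{sec:conc}

We have determined the largest diameter of live and $b$-bounded free-choice systems. It is $bk(k-1)/2$ for $k$ clusters, as for marked graphs, and so free choices do not make the worst case worse. Three summary-preserving rules bring any run within this bound in polynomial time. In safe systems deletions suffice, which gives short optimal alignments.

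Some questions remain. The proof of Theorem~\ref{thm:safe} uses safeness to restore the order of the sequence. We do not know whether subsequences of length $O(k\ell+bk^2)$ exist in $b$-bounded systems. For sound workflow nets we have shown that the largest diameter is $\Theta(k^2)$, but we have not determined the constant.

\medskip
\noindent{\bf\em Related work.}
Atoms as primitives, rules that preserve summaries, and the analysis of irreducible objects also appear in \cite{ED13}, whose terminology we use. There the rules act on acyclic negotiations and compute their summaries; distances between markings are not studied. The relation between negotiations and free-choice nets is described in \cite{DE16}.

Rearranging a sequence into blocks without repetitions is the technique by which Desel and Esparza prove the quadratic bound for marked graphs and, more generally, for sequences that use one transition per cluster \cite{DE95paths,DE95book}. Their proof for free-choice systems, adapted in \cite{SPA26}, splits a sequence into up to $n$ pieces of this kind and shortens each of them separately. This causes the third factor of $n$. Lemma~\ref{lem:deposit} avoids the splitting, because it lets the outcome of a cluster change from round to round.

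Selecting one transition or one place per cluster, as in Lemmas~\ref{lem:entry} to~\ref{lem:neutral}, is the classical technique of allocations \cite{Hack72,DE95book}; see \cite{JBDO26} for a recent account. Executions in which each cluster follows a prescribed list of outcomes are studied in \cite{GHM03}. Theorem~\ref{thm:token} is close in spirit to reachability criteria that combine linear equations with marked traps \cite{DE93cyclic,YHM01}. Its proof uses a last-exit argument of the kind known from Euler tours \cite{BEST51}. Finally, the loop rule resembles the popping of cycles in Wilson's algorithm \cite{Wilson96}, with neutral sets in the role of cycles.

\end{document}
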